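\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}

\title{The Switching Problem with Nonlinear Obstacles:\\ Necessary and Sufficient Conditions for the Well-Posedness of the Related System of Reflected BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
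\maketitle

\begin{abstract}
We determine when the Hamad\`ene--Zhang system of reflected BSDEs with nonlinear interconnected obstacles has a unique solution. The obstacles are random, continuous and nondecreasing, and the switching costs are nonnegative. If every mode can be reached from every other, the system is well posed for all Lipschitz data if and only if the best composite switching maps are $1$-Lipschitz and free loops occur at only countably many times. Neither a triangle inequality nor monotonicity of the generator is needed. For an arbitrary switching graph we add an Osgood-type series condition on the irreversible switches. It is sufficient in general, and necessary for deterministic time-independent obstacles.
\end{abstract}

\noindent{\bf AMS classification}: 60H10; 60G40; 93E20.

\noindent{\bf Keywords}: Reflected BSDEs; Oblique reflection; Switching; Nonlinear obstacles; Knightian uncertainty; Non-uniqueness.

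\setcounter{section}{-1}
\section{Introduction}

An example will serve to pose the question. A power unit has $m$ operating modes, and $Y^j_t$ is its worth at time $t$ in mode $j$. From mode $j$ the owner may pass to any mode $i$ of a given set $A_j$, against a charge. The charge may depend on the worth of the new position. It can be a fee increased by a tax on gains, or a fee with a rebate for valuable positions. If $h_{j,i}(t,Y^i_t)$ is what remains after payment, the worths are expected to solve the following system of reflected backward stochastic differential equations (BSDEs): for $j=1,\dots,m$,
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\displaystyle Y^j_t=\xi_j+\int_t^Tf_j(s,Y_s,Z^j_s)\,ds+K^j_T-K^j_t-\int_t^TZ^j_s\,dB_s,\\[3mm]
\displaystyle Y^j_t\ge\max_{i\in A_j}h_{j,i}(t,Y^i_t),\quad\text{and $K^j$ increases only when equality holds.}
\end{array}\right.
\end{equation}
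Knightian uncertainty about the drift enters through the dependence of $f_j$ on $Z^j$. For which charges does (\ref{sys}) determine the worths? We shall see that, already with two modes, it does so for the tax and may fail to do so for the rebate, however small the rebate is.

Reflected BSDEs were applied to two-mode problems by Hamad\`ene and Jeanblanc \cite{HJ}, and to several modes by Djehiche, Hamad\`ene and Popier \cite{DHP} and by Hu and Tang \cite{HT}. In these works the obstacles are \emph{additive}: $h_{j,i}(t,y)=y-c_{j,i}(t)$. The nonlinear system is due to Hamad\`ene and Zhang \cite{HZ}. They construct a solution when $f_j$ increases with the other components of $Y$ and no loop of switches is ever free. For uniqueness \cite[Theorem 3.2]{HZ} they further require a Lipschitz generator, a transitive switching graph, the strict triangle inequality $h_{j,i}\circ h_{i,k}<h_{j,k}$, and that every $h_{j,i}$ be $1$-Lipschitz.

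Later progress on uniqueness has mostly concerned additive obstacles. For these, Chassagneux, Elie and Kharroubi \cite{CEK} removed the monotonicity of the generator, and Hamad\`ene and Morlais \cite{HM} treated the Markovian case under the no-free-loop condition. Aleksanyan \cite{A} showed, for an elliptic system, that free loops can destroy uniqueness. For nonlinear obstacles, Tang, Zhong and Koo \cite{TZK} added an upper barrier and kept a triangle-type hypothesis for uniqueness. Klimsiak \cite{K} and Topolewski \cite{T} obtained c\`adl\`ag solutions in general filtrations. Their uniqueness results are for additive obstacles, and \cite{T} explicitly leaves the general case open. Generators depending on all of $Z$, for which Markovian existence results are given in \cite{CR,DFH}, are not considered here.

In this paper we replace the hypotheses of \cite{HZ} by conditions which are also necessary. The main one says that, between two modes which communicate, the cheapest total charge is a nondecreasing function of the worth. When it fails, even at a random place and time, we construct two solutions. Irreversible switches are subject to a much weaker restriction, the divergence of an explicit series. Finally, free loops are allowed exactly when they occur at countably many times. The characterization is complete for generators independent of $y$. For Lipschitz generators it is complete except in one case: if the obstacles are random or time-dependent and some irreversible switch is not uniformly Lipschitz, we prove only that the series condition is sufficient.

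We use the monotone iteration of \cite{HZ} and, as in \cite{CEK}, a fixed point argument in $y$. In place of a verification theorem we apply Tanaka's formula to the largest gap between two solutions. The device of following a maximizing index along the binding constraints comes from comparison proofs for viscosity solutions \cite{IK}.

Section 1 describes the model and states the main result. Section 2 deals with existence and Section 3 with uniqueness. Section 4 shows that the conditions are necessary.

\section{The model and the main result}

\subsection{The model}

Let $B$ be a $d$-dimensional Brownian motion on $[0,T]$ and $(\cF_t)$ its completed filtration. Recall that martingales are then continuous and stopping times are predictable. We write $E_\tau$ and $P_\tau$ for conditioning on $\cF_\tau$. We denote by
\begin{itemize}
\item[-] $\cH^2$ the progressive processes with $E\int_0^T|Z_t|^2dt<\infty$;
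\item[-] $\cS^2$ the continuous adapted processes with $E\sup_t|Y_t|^2<\infty$;
\item[-] $\cA$ the nondecreasing elements of $\cS^2$ which start from $0$.
\end{itemize}
The modes form the set $J=\{1,\dots,m\}$, and $A_j\subset J\setminus\{j\}$ may be empty. Vectors of $\R^m$ are ordered coordinatewise, $|y|=\max_j|y_j|$, and $\one=(1,\dots,1)$. The following assumption is in force throughout.

\begin{assum}\label{asH}
For $i\in A_j$, the random function $h_{j,i}(t,y)$ is adapted, continuous in $(t,y)\in[0,T]\times\R$ and nondecreasing in $y$, and $h_{j,i}(t,y)\le y$.
\end{assum}

For $y\in\R^m$ put $H_j(t,y)=\max_{i\in A_j}h_{j,i}(t,y_i)$, with $\max\emptyset=-\infty$, and let
$$D_t=\{y\in\R^m:\ y_j\ge H_j(t,y)\text{ for all }j\}.$$
By \emph{data} we mean a pair $(\xi,f)$ such that:

(i) $\xi\in L^2(\cF_T;\R^m)$ and $\xi\in D_T$;

(ii) $f_j(t,y,z)$, for $y\in\R^m$ and $z\in\R^d$, is progressive, continuous in $y$ and $L$-Lipschitz in $y_j$ and in $z$, and $|f_j(t,y,0)|\le\alpha_t+L_0|y|$. Here $\alpha\in\cH^2$, and $L,L_0\ge0$ are constants.

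\smallskip\noindent
The generator is called \emph{monotone} if $f_j$ is nondecreasing in $y_i$ for $i\ne j$, and \emph{Lipschitz} if it is $L$-Lipschitz in the whole vector $y$. A \emph{solution} of (\ref{sys}) has $(Y^j,Z^j,K^j)\in\cS^2\times\cH^2\times\cA$ for each $j$. The process $Y$ determines $Z$ and $K$, so we often call $Y$ the solution.

\subsection{Three conditions on the obstacles}

A \emph{path} from $j$ to $i$ is a sequence $j=j_0,\dots,j_q=i$ with $q\ge0$ and $j_l\in A_{j_{l-1}}$. If there is one, $i$ is \emph{reachable} from $j$. We write $i\sim j$ if each is reachable from the other. Let $\hat h_{j,i}(t,\cdot)$ be the maximum of
$$h_{j_0,j_1}(t,\cdot)\circ\dots\circ h_{j_{q-1},j_q}(t,\cdot)$$
over all paths from $j$ to $i$, and $-\infty$ if there is none. Deleting a loop from a path does not decrease the composition. Hence only finitely many paths matter, $\hat h_{j,j}(t,y)=y$, and $\hat h_{j,i}$ inherits Assumption \ref{asH} when it is finite. For $y\in D_t$ we have
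\begin{equation}\label{hat}
y_j\ge\hat h_{j,i}(t,y_i),\quad\text{with equality if $i\in A_j$ and $y_j=h_{j,i}(t,y_i)$.}
\end{equation}
The random set of times at which some loop is free is
$$\cZ=\{t:\ \hat h_{j,i}(t,y)=\hat h_{i,j}(t,y)=y\text{ for some $y\in\R$ and some $i\ne j$}\}.$$

It remains to measure the irreversible switches. Let $n\ge1$ and let $i$ be reachable from $j$. If $i\sim j$, put $\lambda_{j,i}(n)=1$. Otherwise let $\lambda_{j,i}(n)$ be the least constant $\lambda\in[1,\infty]$ with the following property: a.s., for all $t$, the function $\hat h_{j,i}(t,\cdot)\vee(-2^n)$ increases by at most $\lambda2^{-n}$ on each interval $[k2^{-n},(k+1)2^{-n}]\subset[-2^n,2^n]$, $k\in\mathbb Z$. A \emph{chain} is a sequence $k_0,\dots,k_q$ of distinct modes, $q\ge0$, each reachable from the preceding one. Set
\begin{equation}\label{lam}
\lambda_n=\max_{\text{chains}}\ \prod_{l=1}^q\lambda_{k_{l-1},k_l}(n).
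\end{equation}
Our conditions are the following.
\begin{itemize}
\item[(C1)] Almost surely, $\hat h_{j,i}(t,\cdot)$ is $1$-Lipschitz for all $t$ and all $i\sim j$.
\item[(C2)] Almost surely, $\cZ$ is at most countable.
\item[(C3)] $\sum_{n\ge1}1/\lambda_n=\infty$.
\end{itemize}
Condition (C1) says that the cost $y-\hat h_{j,i}(t,y)$ is nondecreasing in $y$. The hypotheses of \cite[Theorem 3.2]{HZ} imply (C1), $\cZ=\emptyset$ and $\lambda_n\equiv1$.

\subsection{The main result}

\begin{thm}\label{main}
(i) System (\ref{sys}) has exactly one solution for all data whose generator does not depend on $y$ if and only if (C1) and (C2) hold. If one of them fails, there are two solutions for a constant $\xi$ and a generator which depends on neither $y$ nor $z$.

(ii) If (C1), (C2) and (C3) hold, then (\ref{sys}) has exactly one solution for all data with a Lipschitz generator.

(iii) If the $h_{j,i}$ do not depend on $(\omega,t)$ and (C3) fails, there are two solutions for $\xi=0$ and a generator which is both monotone and Lipschitz.
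\end{thm}

The sequence $\lambda_n$ is bounded if all modes communicate, or if the $h_{j,i}$ are Lipschitz in $y$ uniformly in $(\omega,t)$. This gives:

\begin{cor}
Call (\ref{sys}) well posed if it has exactly one solution for all data with a Lipschitz generator.

(a) If all modes communicate, or if the $h_{j,i}$ are uniformly Lipschitz in $y$, then (\ref{sys}) is well posed if and only if (C1) and (C2) hold.

(b) If the $h_{j,i}$ do not depend on $(\omega,t)$, then (\ref{sys}) is well posed if and only if (C1), (C2) and (C3) hold.
\end{cor}

\begin{rem}
Let $m=2$ and $h_{1,2}(y)=h_{2,1}(y)=y-c(y)$ with $c>0$. The system is well posed if and only if $c$ is nondecreasing. Thus $c(y)=2-\e\tanh y$ gives non-uniqueness for every $\e\in(0,1)$. These obstacles satisfy all the hypotheses of \cite{HZ} except that their Lipschitz constant is $1+\e$.

Next let $A_1=\{2\}$, $A_2=\emptyset$ and $h_{1,2}(y)=y-y^-\log^\gamma(1+y^-)$ with $\gamma>0$. Then $\lambda_n$ is of order $n^\gamma$, so the system is well posed if and only if $\gamma\le1$.
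\end{rem}

\section{Existence}

We use three known facts about scalar equations. In them, $g(t,y,z)$ is progressive and uniformly Lipschitz in $(y,z)$, and $g(\cdot,0,0)\in\cH^2$.

\smallskip
(F1) (\cite{EK}.) If $S\in\cS^2$, $\zeta\in L^2(\cF_T)$ and $\zeta\ge S_T$, the reflected BSDE with data $(\zeta,g,S)$ has a unique solution $(Y,Z,K)\in\cS^2\times\cH^2\times\cA$. If $g$ does not depend on $(y,z)$, then $Y$ is the value of the associated optimal stopping problem. Suppose that $S^n\to S$ in $\cS^2$, that the $g^n$ have a common Lipschitz constant, and that $g^n(\cdot,Y,Z)\to g(\cdot,Y,Z)$ in $\cH^2$. Then the solutions for $(\zeta,g^n,S^n)$ converge to $Y$ in $\cS^2$.

\smallskip
(F2) (Comparison.) Let $U\in\cS^2$ satisfy $dU=-\gamma\,dt-dK+Z\,dB$ with $\gamma,Z\in\cH^2$ and $K\in\cA$, and likewise $U'$. Let $\theta\le\tau$ be stopping times with $U_\tau\le U'_\tau$. Suppose that on $[\theta,\tau]\cap\{U>U'\}$ we have $dK=0$ and $\gamma-\gamma'\le C(U-U'+|Z-Z'|)$. Then $U\le U'$ on $[\theta,\tau]$. As in \cite[Theorem 4.1]{EK}, this follows from It\^o's formula for $((U-U')^+)^2$.

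\smallskip
(F3) (\cite[Section 2]{P}.) Let $Y^n\in\cS^2$ satisfy $dY^n=-g(t,Y^n,Z^n)dt-dK^n+Z^ndB$ with $Z^n\in\cH^2$ and $K^n\in\cA$. If $Y^n\uparrow Y$ and $E\sup_t|Y_t|^2<\infty$, then $Y$ satisfies an equation of the same form with a c\`adl\`ag nondecreasing $K$. In particular $Y$ is c\`adl\`ag and $Y_{t-}\ge Y_t$.

\smallskip
A \emph{floor} is a process $F\in(\cS^2)^m$ with $F_T\le\xi$. The \emph{system with floor $F$} is (\ref{sys}) with the obstacle $H_j(t,Y_t)$ replaced by $F^j_t\vee H_j(t,Y_t)$. If a solution of it satisfies $Y^j>F^j$ for all $j$ at all times, then it solves (\ref{sys}). Let $\hat Y\ge0$ solve the scalar BSDE with terminal value $|\xi|$ and generator $\alpha_t+L_0|y|+L|z|$.

None of (C1)--(C3) is needed in this section. In particular, continuous solutions exist even when loops are free.

\begin{thm}\label{exist}
Let $(\xi,f)$ be data with a monotone generator.

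(i) For every floor $F$, the system with floor $F$ has a solution.

(ii) System (\ref{sys}) has a solution with $|Y|\le\hat Y$.

(iii) Let $f$ depend on neither $y$ nor $z$. Let $W$ be a bounded c\`adl\`ag adapted process such that $W_t\in D_t$, $W_T\ge\xi$, and each $W^j+\int_0^\cdot f_j\,ds$ is a supermartingale. Then the solution constructed in (ii) satisfies $Y\le W$. So does the one in (i) if $W\ge F$.
\end{thm}

\begin{proof}
\emph{Step 1: iteration.} Define $\bar Y$ like $\hat Y$, but with terminal value $|\xi|\vee\max_j\sup_tF^j_t$. Then $\bar Y\ge\hat Y$ and $\bar Y\ge F^j$. Put $Y^0=-\hat Y\one$. Let $Y^{n+1,j}$ solve the reflected BSDE with terminal value $\xi_j$, obstacle $S^{n,j}=F^j\vee H_j(\cdot,Y^n)$, and generator $f_j$ in which $y_i$ is replaced by $Y^{n,i}$ for $i\ne j$. This is possible because $Y^n_T\le\xi$. By (F2) and induction,
$$Y^0\le Y^n\le Y^{n+1}\le\bar Y\one .$$
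The last inequality uses $S^{n,j}\le\bar Y$, which follows from $h_{j,i}(t,y)\le y$. The limit $Y$ satisfies $Y\ge F$ and $Y_t\in D_t$.

Put $\beta=\alpha+L_0\bar Y$. Along the solution $Y^{n,j}$, the generator is bounded in absolute value by $\beta+L|Z^{n,j}|$. So (F3) applies with $g=-\beta-L|z|$. Hence $Y$ is c\`adl\`ag and jumps only downwards.

\emph{Step 2: continuity.} Let $0<\tau\le T$ be a stopping time, announced by $\theta_k\uparrow\tau$ with $\theta_k<\tau$. Fix a nonempty set $I\subset J$ and put
$$O_t=\max_{j\in I}\Big(F^j_t\vee Y^{0,j}_t\vee\max_{i\in A_j\setminus I}h_{j,i}(t,Y^i_t)\Big),\qquad
\zeta_k=\max_{j\in I}Y^j_\tau\vee\sup_{\theta_k\le t\le\tau}O_t .$$
Note that $|O|\le\bar Y$. Let $R^k$ solve the BSDE on $[0,\tau]$ with terminal value $\zeta_k$ and generator $\beta+L|z|$. On $[\theta_k,\tau]$ we have $R^k_t\ge E_t\zeta_k\ge O_t$.

We claim that $Y^{n,j}\le R^k$ on $[\theta_k,\tau]$ for all $j\in I$ and all $n$. This is clear for $n=0$. If it holds for $n$, then $h_{j,i}(t,Y^{n,i}_t)$ is at most $Y^{n,i}_t\le R^k_t$ for $i\in I$, and at most $O_t$ for $i\notin I$. So $S^{n,j}\le R^k$, and (F2) gives the claim for $n+1$.

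Thus $\max_{j\in I}Y^j_{\theta_k}\le R^k_{\theta_k}$. As $k\to\infty$, $\zeta_k$ decreases to $\zeta=\max_{j\in I}Y^j_\tau\vee O_{\tau-}$, since $O_\tau\le\max_{j\in I}Y^j_\tau$. By stability, $R^k$ converges in $\cS^2$ to a continuous process equal to $\zeta$ at time $\tau$. Hence $R^k_{\theta_k}\to\zeta$ in $L^2$. As $F$ and $Y^0$ are continuous and below $Y$, we obtain, a.s. for all $I$,
\begin{equation}\label{jump}
\max_{j\in I}Y^j_{\tau-}\le\max_{j\in I}\Big(Y^j_\tau\vee\max_{i\in A_j\setminus I}h_{j,i}(\tau,Y^i_{\tau-})\Big).
\end{equation}
Suppose that some component jumps at $\tau(\omega)$. Let $x$ be the highest left limit among the jumping components, and let $I$ consist of the jumping components with left limit $x$. Let $j\in I$ and $i\in A_j\setminus I$. Then $Y^j_\tau<x$. If $Y^i$ jumps, $h_{j,i}(\tau,Y^i_{\tau-})\le Y^i_{\tau-}<x$. If it does not, $h_{j,i}(\tau,Y^i_{\tau-})\le Y^j_\tau<x$. This contradicts (\ref{jump}). The jumps of $Y$ are exhausted by stopping times, so $Y$ is continuous.

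\emph{Step 3: conclusion.} By Dini's theorem and dominated convergence, $Y^n\to Y$ and $S^{n,j}\to F^j\vee H_j(\cdot,Y)$ in $\cS^2$. The generators converge as required in (F1), again by dominated convergence. This proves (i). For (ii), take $F^j=-\hat Y-1$. Then $\bar Y=\hat Y$ and the floor is never touched. In (iii), $W^j_t\ge E_t[\xi_j+\int_t^Tf_j\,ds]\ge-\hat Y_t$, so $W\ge Y^0$. If $W\ge Y^n$, then $W^j\ge S^{n,j}$, and the optimal stopping representation gives $W\ge Y^{n+1}$.
\end{proof}

\section{Uniqueness}

We now prove the positive statements of Theorem \ref{main}. For a progressive process $\theta$ with $|\theta|\le L$, let $P^\theta$ be the equivalent probability under which $B-\int_0^\cdot\theta\,ds$ is a Brownian motion. The upper expectation of \cite{CE} is
$$\cE_t[\zeta]=\mathop{\rm ess\,sup}_\theta E^\theta_t[\zeta],\qquad \cE=\cE_0 .$$
It is monotone and sublinear, and $\cE_s[\cE_t[\zeta]]=\cE_s[\zeta]$ for $s\le t$ and $\zeta\in L^2$. By H\"older's inequality, $\cE[\zeta]\le C\|\zeta\|_{L^{4/3}}$.

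In the next two subsections $Y$ and $Y'$ solve (\ref{sys}) with data $(\xi,f)$ and $(\xi',f')$ and the same obstacles. We put
$$\Delta_s=\max_j|f_j(s,Y_s,Z'^j_s)-f'_j(s,Y'_s,Z'^j_s)| .$$

\subsection{A maximum principle}

Tanaka's formula implies that, for a continuous semimartingale $X\ge0$,
\begin{equation}\label{tanaka}
\int_0^\cdot1_{\{X_s=0\}}\,dX_s\quad\text{is nondecreasing.}
\end{equation}
Fix $I\subset J$ and constants $w_j\ge1$, $e_j\ge0$. Write $Y^+=Y'$ and $Y^-=Y$, and likewise $K^\pm$. Set
$$X^{j,\pm}=\pm\frac{Y'^j-Y^j}{w_j}-e_j,\qquad U=0\vee\max_{j\in I}\,(X^{j,+}\vee X^{j,-}).$$
Call $(j,\pm)$ a \emph{maximizer} at time $s$ if $j\in I$ and $X^{j,\pm}_s=U_s>0$.

\begin{lem}\label{maxp}
Assume (C2). Let $t\in[0,T]$ and let $\tau\in[t,T]$ be a stopping time. Suppose that a.s., for $s\in[t,\tau)$ and for each sign,
\begin{itemize}
\item[$(*)$] if $(j,\pm)$ is a maximizer, $i\in A_j$ and $Y^{\pm,j}_s=h_{j,i}(s,Y^{\pm,i}_s)$, then $(i,\pm)$ is a maximizer.
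\end{itemize}
Then $U_t\le\cE_t\big[U_\tau+\int_t^\tau\Delta_s\,ds\big]$.
\end{lem}

\begin{proof}
Call a maximizer $(j,\pm)$ \emph{slack} if $Y^{\pm,j}_s>H_j(s,Y^\pm_s)$. Suppose that $U_s>0$ and no maximizer is slack. Iterating $(*)$, we find a cycle $j_1,\dots,j_q,j_{q+1}=j_1$ with
$$Y^{\pm,j_l}_s=h_{j_l,j_{l+1}}(s,Y^{\pm,j_{l+1}}_s)\le Y^{\pm,j_{l+1}}_s .$$
All these numbers are then equal, so $s\in\cZ$.

Add an index $0$ with $X^0=0$. Let $\kappa_s=0$ if $U_s=0$. Otherwise let $\kappa_s$ be the first slack maximizer, or the first maximizer if none is slack. The process $\kappa$ is predictable. Applying (\ref{tanaka}) to each $U-X^k$ gives
$$dU\ge\sum_k1_{\{\kappa=k\}}\,dX^k .$$
The only reflection term which decreases $X^{j,\pm}$ is $-dK^{\pm,j}/w_j$. It does not charge the times at which $(j,\pm)$ is slack. It does not charge the countable set $\cZ$ either, because $K^{\pm,j}$ is continuous. Hence, on $[t,\tau]$,
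$$dU\ge-(\Delta+L|\zeta|)\,ds+\zeta\,dB,$$
where $\zeta=\pm(Z'^j-Z^j)/w_j$ on $\{\kappa=(j,\pm)\}$ and $\zeta=0$ on $\{\kappa=0\}$. Take $\theta=L\zeta/|\zeta|$, with $\theta=0$ where $\zeta=0$. Since $\zeta\in\cH^2$, the process $\int\zeta\,(dB-\theta\,ds)$ is a $P^\theta$-martingale. The result follows.
\end{proof}

\subsection{The distance between two solutions}

\begin{prop}\label{est}
Assume (C1) and (C2), and let $Y^*=\sup_t(|Y_t|\vee|Y'_t|)$. For all $t$ and all $n$ with $\lambda_n<\infty$,
$$|Y_t-Y'_t|\le\lambda_n\,\cE_t\Big[|\xi-\xi'|+\int_t^T\Delta_s\,ds+m2^{1-n}+2Y^*1_{\{Y^*\ge2^n\}}\Big].$$
\end{prop}

\begin{proof}
Take $I=J$. Let $w_j\in[1,\lambda_n]$ be the maximum in (\ref{lam}) restricted to chains starting from $j$. Let $e_j=2^{1-n}n_j$, where $n_j$ is the number of modes reachable from $j$.

If $i\sim j$, then $e_i=e_j$ and $w_i=w_j$. Indeed, a chain starting from $i$ can either be prefixed by $j$ or cut at $j$, and neither operation changes its product. If $i\in A_j$ and $i\not\sim j$, prefixing by $j$ gives $w_j\ge\lambda_{j,i}(n)w_i$, and $e_j\ge e_i+2^{1-n}$.

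Let $\tau=\inf\{s\ge t:|Y_s|\vee|Y'_s|\ge2^n\}\wedge T$. We check $(*)$ for the sign $+$; the other sign is symmetric. By (\ref{hat}),
$$Y'^j_s=\hat h_{j,i}(s,Y'^i_s),\qquad Y^j_s\ge\hat h_{j,i}(s,Y^i_s).$$
Since $Y'^j_s>Y^j_s$, this forces $Y'^i_s>Y^i_s$. If $i\sim j$, then (C1) gives $Y'^j_s-Y^j_s\le Y'^i_s-Y^i_s$. If $i\not\sim j$, note that all these values lie in $(-2^n,2^n)$. Covering $[Y^i_s,Y'^i_s]$ by dyadic intervals, we get
$$Y'^j_s-Y^j_s\le\lambda_{j,i}(n)\,(Y'^i_s-Y^i_s+2^{1-n}).$$
In both cases $X^{j,+}_s\le X^{i,+}_s$, so $(*)$ holds. Now apply Lemma \ref{maxp}, together with
$$|Y_t-Y'_t|\le\lambda_n(U_t+m2^{1-n}),\qquad U_\tau\le|\xi-\xi'|+2Y^*1_{\{Y^*\ge2^n\}}.\qedhere$$
\end{proof}

\begin{rem}
If moreover $\lambda=\sup_n\lambda_n<\infty$ and $f$ is Lipschitz, we may let $n\to\infty$ and apply Gronwall's lemma to $s\mapsto\cE_t|Y_s-Y'_s|$. This gives the stability estimate
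$$|Y_t-Y'_t|\le\lambda e^{\lambda L(T-t)}\,\cE_t\Big[|\xi-\xi'|+\int_t^T\max_j|f_j-f'_j|(s,Y'_s,Z'^j_s)\,ds\Big].$$
When all modes communicate, $\lambda=1$.
\end{rem}

We also need a form of Osgood's lemma.

\begin{lem}\label{osg}
Assume (C3). Let $u\ge0$ be a bounded measurable function on $[0,T]$ such that $u(t)\le C\lambda_n\big(\int_t^Tu\,ds+2^{-n/2}\big)$ for all $t$ and $n$. Then $u=0$ a.e.
\end{lem}

\begin{proof}
Otherwise, for all large $n$ there are increasing times $t_n$ with $\int_{t_n}^Tu\,ds=2^{-n/2}$. On $[t_n,t_{n+1}]$ we have $u\le2C\lambda_n2^{-n/2}$. Integrating gives $1-2^{-1/2}\le2C\lambda_n(t_{n+1}-t_n)$. So $\sum1/\lambda_n<\infty$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}: sufficiency}

(i) Assume (C1) and (C2), and let $f$ be independent of $y$. A solution exists by Theorem \ref{exist}. Let $Y$ and $Y'$ be two solutions, so that $\Delta=0$. We prove $Y^j=Y'^j$ by induction on $n_j$.

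Let $I$ be a class of the relation $\sim$, and suppose that $Y^i=Y'^i$ for all $i\notin I$ reachable from $I$. Take $w_j=1$, $e_j=0$ and $\tau=T$. In $(*)$ the case $i\notin I$ cannot occur, since it would give
$$Y^{\pm,j}_s=h_{j,i}(s,Y^{\mp,i}_s)\le Y^{\mp,j}_s .$$
For $i\in I$, $(*)$ follows from (C1) as above. Lemma \ref{maxp} then gives $U=0$.

(ii) Assume (C1)--(C3), and let $f$ be Lipschitz. We have
\begin{equation}\label{tail}
\cE\big[Y^*1_{\{Y^*\ge2^n\}}\big]\le2^{-n/2}\cE\big[(Y^*)^{3/2}\big]\le C2^{-n/2}\|Y^*\|_{L^2}^{3/2}.
\end{equation}
For two solutions with the same data, $\Delta\le L|Y-Y'|$. By Proposition \ref{est} and (\ref{tail}), Lemma \ref{osg} applies to $u(t)=\cE|Y_t-Y'_t|$. By continuity, $Y=Y'$.

For existence, let $\Upsilon$ be progressive with $|\Upsilon|\le\hat Y$. Let $\Phi(\Upsilon)$ be the unique solution for the generator $f_j(t,\Upsilon_t,z)$. Theorem \ref{exist}(ii), with $(\alpha+L_0\hat Y,0)$ in place of $(\alpha,L_0)$, gives $|\Phi(\Upsilon)|\le\hat Y$. By Proposition \ref{est} and (\ref{tail}), there is a constant $C$, independent of $\Upsilon,\Upsilon',t,n$, such that
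\begin{equation}\label{phi}
\cE|\Phi(\Upsilon)_t-\Phi(\Upsilon')_t|\le C\lambda_n\Big(\int_t^T\cE|\Upsilon_s-\Upsilon'_s|\,ds+2^{-n/2}\Big).
\end{equation}
Put $\Upsilon^0=0$ and $\Upsilon^{p+1}=\Phi(\Upsilon^p)$. By Fatou's lemma, Lemma \ref{osg} applies to the bounded function
$$u(t)=\limsup_{p,p'\to\infty}\cE|\Upsilon^p_t-\Upsilon^{p'}_t| .$$
So $(\Upsilon^p)$ is Cauchy in $L^1(dt\otimes dP)$. Being dominated by $\hat Y$, it converges in $\cH^2$ to some $\Upsilon$. By (\ref{phi}),
$$\limsup_p\cE|\Upsilon^{p+1}_t-\Phi(\Upsilon)_t|\le C\inf_n\lambda_n2^{-n/2},$$
and the right-hand side is $0$ by (C3). Hence $\Phi(\Upsilon)=\Upsilon$ a.e., and $\Phi(\Upsilon)$ solves (\ref{sys}). \qed

\section{Non-uniqueness}

We first explain the idea behind the constructions for (C3) and (C1). We choose a process $\psi$ moving in the domain, and a generator for which the gap $G=Y-\psi$ has supermartingale components. When $\psi$ visits a point where the constraint from $j$ to $i$ binds, a gap in mode $i$ forces a gap in mode $j$, multiplied by a slope of $\hat h_{j,i}$. Going backwards in time, steep slopes therefore amplify the gap. This makes up for stopping the scheme with a fixed probability at each round. To obtain a solution, we impose the gap by a floor and then show that the floor is never touched.

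\subsection{Tours of the domain}

Let $\bH$ be the set of families $g=(g_{j,i})_{j\in J,\,i\in A_j}$ of continuous nondecreasing functions on $\R$ with $g_{j,i}(y)\le y$. With locally uniform convergence, $\bH$ is a separable metric space, and $h(t)=(h_{j,i}(t,\cdot))$ is a continuous adapted $\bH$-valued process. Define $\hat g$ and $D(g)$ as in Section 1. If $i$ is reachable from $j$, then $\hat g_{j,i}(y)$ is continuous in $(g,y)$.

For a mode $k$ and numbers $a\le x$, consider the point
$$u(g,k,x,a)=\big(a\vee\hat g_{j,k}(x)\big)_{j\in J}\in[a,x]^m .$$
Its $k$-th coordinate is $x$. It belongs to $D(g)$, because $g_{j,i}(a)\le a$ and $g_{j,i}\circ\hat g_{i,k}\le\hat g_{j,k}$.

The set $D(g)$ contains the diagonal, and $u\wedge x\one\in D(g)$ whenever $u\in D(g)$. Let $u^1,\dots,u^q\in[a,b]^m$ and $x_0\in[a,b]$. Following the diagonal and the curves $x\mapsto u^l\wedge x\one$ back and forth, we obtain a path $\phi:\R\to[a,b]^m$ with these properties:
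\begin{itemize}
\item[-] $\phi=x_0\one$ outside $(\frac12,1)$, and $\phi$ has Lipschitz constant at most $C_q(b-a)$;
\item[-] $\phi(\vartheta_l)=u^l$ for some $\frac12<\vartheta_1<\dots<\vartheta_q<1$;
\item[-] $\phi$ stays in $D(g)$ for every $g$ such that $u^1,\dots,u^q\in D(g)$.
\end{itemize}
We call $\phi$ a \emph{tour} of $u^1,\dots,u^q$ based at $x_0$.

\subsection{Failure of (C3): proof of Theorem \ref{main}(iii)}

Let $h\in\bH$ be fixed, with $\sum1/\lambda_n<\infty$. Throughout, $n\ge n_0$ with $n_0$ large.

\emph{Step 1: a tour of level $n$.} Let $i\ne j$ be reachable from $j$, and write $h^n_{j,i}=\hat h_{j,i}\vee(-2^n)$. We have $h^n_{j,i}(0)-h^n_{j,i}(-2^n)\ge2^{n-1}$. Together with the definition of $\lambda_{j,i}(n)$, this shows that $h^n_{j,i}$ has mean slope at least $\lambda_{j,i}(n)/2$ on some dyadic interval of length $2^{-n}$ in $[-2^n,2^n]$. For $0<r\le2^{-n}$, cover this interval by at most $2^{1-n}/r$ intervals of length $r$. We find $x\in[-2^n,2^n]$ with
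\begin{equation}\label{slope}
h^n_{j,i}(x+r)-h^n_{j,i}(x)\ge\lambda_{j,i}(n)\,r/4 .
\end{equation}
Let $k_0,\dots,k_q$ be a chain realizing $\lambda_n$. Put
$$r_q=4^{-n},\qquad r_{l-1}=r_l\,\big(\lambda_{k_{l-1},k_l}(n)\wedge n^2\big)/4,\qquad\delta_n=4^{m+3}/(\lambda_n\wedge n^2).$$
Then $r_l\le2^{-n}$ for all $l$, and $\delta_nr_0\ge64\cdot4^{-n}$. Let $x_l$ satisfy (\ref{slope}) for $(j,i,r)=(k_{l-1},k_l,r_l)$, and let $u^l=u(h,k_l,x_l,-2^n)$. By (\ref{hat}),
\begin{equation}\label{trans}
y\in D(h),\ \ y_{k_l}\ge u^l_{k_l}+r_l\quad\Longrightarrow\quad y_{k_{l-1}}\ge u^l_{k_{l-1}}+r_{l-1}.
\end{equation}
Let $\phi_n$ be a tour of $u^1,\dots,u^q$ in $[-2^n,2^n]^m$ based at $0$.

\emph{Step 2: the data.} We may assume that $4\sum_{n\ge n_0}\delta_n\le T$. Put $t_{n_0}=0$ and $t_{n+1}=t_n+4\delta_n$, and let $I^1_n,\dots,I^4_n$ be the four quarters of $[t_n,t_{n+1}]$. Let $S_{n_0-1}=\Omega$. Let $S_n$ be the intersection of $S_{n-1}$ with an event of probability $1/8$ determined by the increments of $B$ over $I^1_n$. Almost surely only finitely many $S_n$ occur. Set
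$$\psi_t=\sum_n1_{S_n}\,\phi_n\Big(\frac{t-t_n-3\delta_n}{\delta_n}\Big),\qquad
f_k(t,y)=-\dot\psi^k_t+1\wedge\max_j(y_j-\psi^j_t)^+,\qquad\xi=0 .$$
We have $E\int_0^T|\dot\psi|^2dt\le C\sum8^{-n}4^n/\delta_n<\infty$. So these are data, with a monotone Lipschitz generator, and $(Y,Z,K)=(\psi,0,0)$ is a solution.

\emph{Step 3: a second solution.} Let $\chi_n$ be a continuous function with values in $[0,1]$, supported in $I^2_n$, with maximum $1$. Let $Y$ solve the system with the floor
$$F^k_t=\psi^k_t-1+\sum_n1_{S_n}\chi_n(t)\,(1+32\cdot4^{-n}),\qquad k\in J,$$
and put $G=Y-\psi$. Each process $G^k+\int_0^\cdot1\wedge\max_j(G^j)^+ds$ is a supermartingale. Hence so is $G^k$, and $G\ge0$.

On $S_{n+1}$, the floor gives $G^k\ge8\cdot4^{-n}$ at the peak of $\chi_{n+1}$. Therefore $G^k_{t_{n+1}}\ge4^{-n}$ on $S_n$, for all $k$. The event $S_n$ is known at the end of $I^1_n$. So a constant lower bound for $G^k$ on $S_n$ at a given time holds at all earlier times after $I^1_n$. We alternate this observation with (\ref{trans}), applied at the visits of $u^q,\dots,u^1$. It follows that $G^{k_0}\ge r_0$ on $S_n$ throughout $I^3_n$. Consequently, for all $k$ and $t\in I^2_n$,
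$$G^k_t\ge\delta_nr_0\ge64\cdot4^{-n}\quad\text{on }S_n .$$
Thus the floor is never touched. So $Y$ solves (\ref{sys}), and $Y\ne\psi$. \qed

\subsection{Failure of (C1)}

The obstacles are now random and have no known modulus of continuity in time. The first lemma gives a large amplification which survives small changes of the obstacles.

\begin{lem}\label{amp}
Suppose that (C1) fails. Then there exist a time $t^*<T$, two modes $i,j$, an open set $\cO\subset\bH$ with $P(h(t^*)\in\cO)>0$, numbers $a<b$ and $\e>0$, an even integer $q$, positive numbers $r_0,\dots,r_q$ with $r_0\ge130\,r_q$, and points $u^1,\dots,u^q\in[a,b]^m$ with the following property. Let $k_l=i$ for even $l$ and $k_l=j$ for odd $l$. Then, for all $g\in\cO$ and $1\le l\le q$,
\begin{equation}\label{ampl}
u^l\in D(g),\qquad\hat g_{k_{l-1},k_l}(u^l_{k_l}+r_l-\e)\ge u^l_{k_{l-1}}+r_{l-1}.
\end{equation}
\end{lem}

\begin{proof}
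By continuity, there are $i\sim j$ and rationals $t^*<T$ and $y<y'$ such that the inequality $\hat h_{j,i}(t^*,y')-\hat h_{j,i}(t^*,y)>y'-y$ has positive probability. So there are $g^*$ in the support of the law of $h(t^*)$ and $\mu>1$ with
$$\hat g^*_{j,i}(y')-\hat g^*_{j,i}(y)>\mu^2(y'-y).$$
Covering $[y,y']$ by intervals of length $r$, we see that for every small $r>0$ there is $x$ with $\hat g^*_{j,i}(x+r)-\hat g^*_{j,i}(x)>\mu^2r$. Also, for every $r>0$ there is $x$ with $\hat g^*_{i,j}(x+r)-\hat g^*_{i,j}(x)>r/\mu$. Otherwise we would have
$$\hat g^*_{i,j}(0)\le\hat g^*_{i,j}(-nr)+nr/\mu\le-nr(1-1/\mu)\quad\text{for all }n,$$
which is absurd.

Choose $q$ even with $\mu^{q/2}\ge130$. Put $r_{l-1}=\mu^2r_l$ for even $l$ and $r_{l-1}=r_l/\mu$ for odd $l$. If $r_q$ is small enough, there are $x_1,\dots,x_q$ with
$$\hat g^*_{k_{l-1},k_l}(x_l+r_l)>\hat g^*_{k_{l-1},k_l}(x_l)+r_{l-1}.$$
Define $g^\eta\in\bH$ componentwise by $g^\eta(x)=x\wedge(g^*(x)+\eta)$. For small $\eta,\e>0$ we still have
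$$\hat g^*_{k_{l-1},k_l}(x_l+r_l-\e)>\hat g^\eta_{k_{l-1},k_l}(x_l)+r_{l-1}.$$
Take $a<\min_l\hat g^\eta_{k_{l-1},k_l}(x_l)$, $b=\max_lx_l$ and $u^l=u(g^\eta,k_l,x_l,a)$. Let $\cO$ be the set of $g$ which satisfy $g<g^*+\eta$ on $[a,b]$ and all the inequalities in (\ref{ampl}) strictly. It is an open neighbourhood of $g^*$. For $g\in\cO$ we have $g\le g^\eta$ on $[a,b]$, so $u^l\in D(g)$.
\end{proof}

Fix these objects and put $\sigma=\inf\{t\in[t^*,T]:h(t)\notin\cO\}$, with $\inf\emptyset=\infty$. The tours must be completed before $\sigma$ with high probability. They cannot be too fast, since the generator has to be square integrable. The next lemma schedules one tour. What matters is that the constants $16$, $32$ and $128$ do not depend on $\nu$.

\begin{lem}\label{sched}
Let $\nu\ge1$ be an integer, $s$ a stopping time with finitely many values, and $\ell>0$ with $s+\ell\le T$. Let $R\in\cF_s$ be such that $P_s(\sigma>s+\ell)\ge\frac12$ on $R$. Put $\ell'=\ell/16$ and $\delta=\ell'/(\nu+1)$.

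Then there is an $\cF_s$-measurable time $\tau>s$ with finitely many values such that $s'=\tau+\delta$ satisfies $s'+\ell'\le s+\ell$. Moreover there are events $R'\subset S\subset R$, with $S\in\cF_\tau$ and $R'\in\cF_{s'}$, such that
$$\tfrac1{128}\le P_s(S)\le\tfrac1{32}\ \text{ on }R,\qquad P_\tau(S\setminus R')\le\tfrac1\nu,\qquad P_{s'}(\sigma>s'+\ell')\ge\tfrac12\ \text{ on }R' .$$
\end{lem}

\begin{proof}
All choices below are made $\cF_s$-measurably among finitely many options, and all estimates are meant on $R$. Cut $(s,s+\ell]$ into eight blocks of length $2\ell'$. Choose a block $(\theta,\theta+2\ell']$ such that the martingale
$$M_t=P_t(\theta<\sigma\le\theta+2\ell')$$
satisfies $M_s\le1/16$. Let $\rho=\inf\{t\ge\theta:M_t\ge1/2\}$. By Doob's inequality, $P_s(\rho<\infty)\le1/8$. Choose $\tau\in\{\theta+\delta,\dots,\theta+\nu\delta\}$ with $P_s(\tau<\rho\le\tau+\delta)\le1/(8\nu)$. By Markov's inequality, the event
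$$S^0=R\cap\{\sigma>\theta,\ \rho>\tau,\ P_\tau(\tau<\rho\le s')\le1/\nu\}$$
satisfies $P_s(S^0)\ge\frac12-\frac18-\frac18=\frac14$.

The variable $(B^1_\tau-B^1_s)/\sqrt{\tau-s}$ is standard normal and independent of $\cF_s$. Its quantiles split $\Omega$ into $32$ events of conditional probability $1/32$. Let $S$ be the intersection of $S^0$ with the one which maximizes $P_s(S)$, and let $R'=S\cap\{\rho>s'\}$. The first two assertions follow. On $R'$ we have $\sigma>\theta$ and $M_{s'}<1/2$, so $P_{s'}(\sigma>\theta+2\ell')>1/2$. Finally $s'+\ell'\le\theta+2\ell'\le s+\ell$.
\end{proof}

\begin{prop}\label{noC1}
If (C1) fails, then (\ref{sys}) has two solutions for a constant $\xi$ and a generator independent of $(y,z)$.
\end{prop}

\begin{proof}
\emph{Step 1: the data.} Put $r=r_q$, $c=b-a$ and $C_1=c+\max_lr_l$. Define
$$\gamma_q=C_1,\qquad\gamma_{l-1}=C_1(\gamma_l/\e+1),$$
and fix an integer $\nu\ge\gamma_0/r$. We have $P(\sigma>t^*)>0$. So for some $\ell_0\in(0,T-t^*]$ the event $R_0=\{P_{t^*}(\sigma>t^*+\ell_0)\ge1/2\}$ has positive probability.

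Starting from $(s_0,\ell_0,R_0)$ with $s_0=t^*$, apply Lemma \ref{sched} repeatedly. For $n\ge1$ we obtain times $s_{n-1}<\tau_n<s_n=\tau_n+\delta_n<T$, with $\delta_n=16^{-n}\ell_0/(\nu+1)$, and events $R_n\subset S_n\subset R_{n-1}$. They satisfy $0<P(S_n)\le32^{-n}$, and $\sigma>s_n$ a.s. on $R_n$.

Let $\phi$ be a tour of $u^1,\dots,u^q$ based at $a$. Set
$$\psi_t=a\one+\sum_{n\ge1}1_{S_n}\Big[\phi\Big(\frac{t\wedge\sigma-\tau_n}{\delta_n}\Big)-a\one\Big],\qquad f=-\dot\psi,\qquad\xi=a\one .$$
The sum has a.s. finitely many terms, and at most one is nonzero at any given time. So $\psi$ is adapted and absolutely continuous, takes values in $[a,b]^m$, and is constant after $\sigma$. Moreover $E\int_0^T|f|^2dt\le C\sum32^{-n}/\delta_n<\infty$.

\emph{Step 2: a small solution.} Let $W_t=\psi_t$ for $t<\sigma$ and $W_t=a\one$ for $t\ge\sigma$. By (\ref{ampl}), $W_t\in D_t$. Also $W_T=\xi$, and $W-\psi$ is nonincreasing. By Theorem \ref{exist}(iii), system (\ref{sys}) has a solution $\underline Y\le W$. In particular $\underline Y^i_{\tau_1}\le a$.

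\emph{Step 3: the floor.} Let $\pi^n_t=P_t(S_n\setminus R_n)$. Let $\chi$ be continuous with values in $[0,1]$, supported in $[0,\frac12]$, with $\chi(\frac14)=1$. Take $F^k=\psi^k-c-1$ for $k\ne i$, and
$$F^i_t=\psi^i_t-c-1+\sum_{n\ge1}1_{S_n}\,\chi\Big(\frac{t-\tau_n}{\delta_n}\Big)\big(r_0-r-\gamma_0\pi^n_t+c+1\big).$$
This is a floor. Let $Y$ solve the system with this floor, and put $G=Y-\psi$. The components of $G$ are supermartingales and $G_T=a\one-\psi_T$. Hence $G^k\ge-c$ for all $k$.

At time $\tau_n+\delta_n/4$, the floor gives $G^i\ge r_0-r-\gamma_0\pi^n$ on $S_n$. Conditioning on $\cF_{\tau_n}$,
\begin{equation}\label{big}
G^i_{\tau_n}\ge r_0-r-\gamma_0/\nu\ge128\,r\quad\text{on }S_n .
\end{equation}
On the event $R_n\setminus S_{n+1}\in\cF_{\tau_{n+1}}$ we have $\psi_T=a\one$. So on this event $G_T=0$ and $G^i_{\tau_{n+1}}\ge0$. Since $P_{s_n}(S_{n+1})\ge1/128$ on $R_n$, inequality (\ref{big}) for $n+1$ gives
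\begin{equation}\label{small}
G^i_{s_n}\ge r\quad\text{on }R_n .
\end{equation}

\emph{Step 4: the floor is never touched.} Fix $n$. Put $v_l=\tau_n+\vartheta_l\delta_n$ for $1\le l\le q$, and $v_{q+1}=s_n$. For $t\ge\tau_n$, the processes
$$N^l_t=1_{S_n}(r_l-G^{k_l}_t)^+,\qquad0\le l\le q,$$
are submartingales bounded by $C_1$. We show by backward induction on $l$ that
\begin{equation}\label{def}
N^l\le\gamma_l\pi^n\quad\text{on }[\tau_n,v_{l+1}].
\end{equation}
For $l=q$ this holds because $N^q_{s_n}\le C_11_{S_n\setminus R_n}$, by (\ref{small}). Assume it for some $l\ge1$. On $R_n$ we have $\psi_{v_l}=u^l$ and $h(v_l)\in\cO$. By (\ref{hat}) and (\ref{ampl}), $N^l_{v_l}\le\e$ then implies $N^{l-1}_{v_l}=0$. Therefore
$$N^{l-1}_{v_l}\le C_1\big(N^l_{v_l}/\e+1_{S_n\setminus R_n}\big)\le C_1\big(\gamma_l\pi^n_{v_l}/\e+1_{S_n\setminus R_n}\big).$$
Taking conditional expectations gives (\ref{def}) for $l-1$.

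For $l=0$ we obtain $G^i\ge r_0-\gamma_0\pi^n$ on $S_n$ throughout $[\tau_n,\tau_n+\delta_n/2]$. There, $F^i-\psi^i$ is a convex combination of $-c-1$ and $r_0-r-\gamma_0\pi^n$, both of which are strictly less than $G^i$. At all other times, and for the other components, $F^k-\psi^k=-c-1<G^k$. Hence $Y$ solves (\ref{sys}). By (\ref{big}), $Y^i_{\tau_1}>a\ge\underline Y^i_{\tau_1}$ on $S_1$.
\end{proof}

\subsection{Failure of (C2)}

The set $\cZ$ is the countable union of the zero sets of the continuous adapted processes
\begin{equation}\label{rho}
\rho_t=\min_{|y|\le n}\big(2y-\hat h_{i,j}(t,y)-\hat h_{j,i}(t,y)\big)\ge0,\qquad i\sim j,\quad i\ne j,\quad n\ge1 .
\end{equation}
The following lemma is classical. We recall its proof, which also shows that (C2) concerns a measurable event.

\begin{lem}\label{carry}
Let $\rho\ge0$ be continuous and adapted. If its zero set is uncountable with positive probability, there is $V\in\cA$ with $V_T\le1$ and $EV_T>0$ such that $dV$ is carried by $\{\rho=0\}$.
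\end{lem}

\begin{proof}
Let $\mathcal C$ be the Polish space of continuous distribution functions on $[0,T]$ vanishing at $0$. The set $\{(\omega,v)\in\Omega\times\mathcal C:\int\rho_t(\omega)\,dv(t)=0\}$ is measurable. A compact set carries an atomless probability if and only if it is uncountable. So the projection of this set on $\Omega$ is the event in the statement.

By the measurable projection and section theorems \cite[Chapter III]{DM}, this event is measurable and we can choose $v(\omega)$ measurably on it. Put $v=0$ elsewhere. The dual predictable projection $v^p$ \cite[Chapter VI]{DM} is continuous, because $v$ is. It satisfies $E\int\rho\,dv^p=0$ and $Ev^p_T=Ev_T>0$. Take $V=v^p\wedge1$.
\end{proof}

\begin{prop}\label{noC2}
If (C1) holds and (C2) fails, then (\ref{sys}) has two solutions for $f=0$ and a constant $\xi$.
\end{prop}

\begin{proof}
Choose $i,j,n$ such that Lemma \ref{carry} applies to the process (\ref{rho}). By (C1), when $\rho_t=0$ we have
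\begin{equation}\label{free}
\hat h_{i,j}(t,y)=\hat h_{j,i}(t,y)=y\quad\text{for all }y\le-n .
\end{equation}
Put $a=-n-1$ and $\xi=a\one$. The constant process $a\one$ is a solution. Let $Y$ solve the system with the floor
$$F^i_t=a+E_t[V_T-V_t],\qquad F^k=a-1\quad(k\ne i).$$
The $Y^k$ are supermartingales, so $Y^k\ge a$, and only $F^i$ can be touched. By Theorem \ref{exist}(iii) with $W=-n\one$, we may take $Y\le-n\one$.

Apply (\ref{tanaka}) to $Y^i-F^i$. This gives $1_{\{Y^i=F^i\}}\,dK^i\le dV$. So the part of $dK^i$ due to the floor is carried by $\{\rho=0\}$. At such a time, (\ref{hat}) and (\ref{free}) give $Y^i_t=Y^j_t=\hat h_{i,j}(t,Y^j_t)$. Let $k\in A_i$ be the first step of an optimal path from $i$ to $j$. Then
$$Y^i_t\le h_{i,k}\big(t,\hat h_{k,j}(t,Y^j_t)\big)\le h_{i,k}(t,Y^k_t)\le H_i(t,Y_t).$$
Hence $dK^i$ is carried by $\{Y^i=H_i(\cdot,Y)\}$, and $Y$ solves (\ref{sys}). Finally $Y^i_0\ge a+EV_T>a$.
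\end{proof}

Propositions \ref{noC1} and \ref{noC2} give the necessity in Theorem \ref{main}(i). This completes the proof of the theorem. \qed

\end{document}
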